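# Weights of the first integrals of algebraically integrable differential equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the weights (pole orders) of the first integrals of polynomial differential equations that are solvable in abelian functions of genus $g$. Suppose that the reduced system has an isolated equilibrium and that the polynomial first integrals are freely generated. We prove that any $r$ generators whose weights have a common divisor $d$ satisfy $r\varphi(d)\le 2g$, where $\varphi$ is Euler's function. For a fourth order equation with two integrals the weights are therefore at most 12. This bound is attained, and for single-valued solutions the weights 5, 8, 10 and 12 are necessarily Fuchs indices. Without free generation we obtain an explicit bound depending only on the dimension. No Hamiltonian structure is assumed.

## 1. Introduction

Kudryashov [1] proposed to read the pole orders of first integrals from the Fuchs indices, and in this way integrated five equations of the fourth order. Three of them are polynomial:

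$$y_{xxxx}-10yy_{xx}-5y_x^2+10y^3+\beta(y_{xx}-3y^2)+\delta y+\mu=0,\tag{1.1}$$

$$y_{xxxx}-10y^2y_{xx}-10yy_x^2+6y^5+\beta(y_{xx}-2y^3)+\delta y+\mu=0,\tag{1.2}$$

$$y_{xxxx}+5y_xy_{xx}-5y^2y_{xx}-5yy_x^2+y^5-\delta=0.\tag{1.3}$$

The known general form of this rule is a necessary condition. The weight of a first integral is a Fuchs index if its gradient does not vanish at a balance [2]. Otherwise it is only known to be a nonnegative integer combination of the indices [3, 4, 5]. This leaves infinitely many weights, so an unsuccessful search proves nothing. Bounding the degree of a first integral is Poincaré's problem. Local data give no bound in general [6], although bounds exist for non-isotrivial plane pencils of genus at least two [7, 8].

This paper has two aims. The first is a sharp restriction on the weights for algebraically integrable systems in the sense of [9] (Theorem 2.1). The second is a degree bound that holds under weaker assumptions (Theorem 3.1). Both make the search finite, and both apply to the full equation as well as the reduced one.

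The closest earlier results are in physics. Caorsi and Cecotti [10] and Argyres and Martone [11] derived a totient bound for scaling dimensions in special Kähler geometry, and [10] relates it to Springer's theory of reflection groups [12]. Their arguments use the symplectic structure and scale invariance of that setting. Here we use neither. The link between Néron models and monodromy is familiar from [13], and Lemma 2.2(a) is of the type of Cherry's theorem [14]. The method of Section 3, bounded denominators followed by adjoint linear series, follows [7, 15].

Section 2 proves the restriction on the weights, and Section 3 the general bound. Section 4 gives the algorithm, which Section 5 applies to fourth order equations. Section 6 shows that the main hypotheses cannot be omitted.

## 2. Link between the weights of the first integrals and the genus

Consider a polynomial system

$$x_i'=f_i(x_1,\dots,x_n),\qquad X=\sum f_i\,\partial/\partial x_i .\tag{2.1}$$

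Give $x_i$ a rational weight $w_i>0$ such that $\deg f_i\le w_i+1$. Throughout, $\deg$ is the weighted degree, also called the weight. The terms $f_i^0$ of weight exactly $w_i+1$ form the *reduced system*. A *balance* is a root $c$ of the equations $f_i^0(c)+w_ic_i=0$. Its *Fuchs indices* are the eigenvalues of $Df^0(c)+\operatorname{diag}(w_i)$. We use the following condition, as in [16]:

**(S)** The origin is the only zero of $f^0$.

For a scalar equation $y^{(n)}=P(y,\dots,y^{(n-1)})$, condition (S) says that a pure power of $y$ is among the leading terms.

A *linearization of genus* $g\ge1$ consists of:

- a field $\mathbb K\subset\mathbb C(x)$ of first integrals, of transcendence degree $k\ge1$ over $\mathbb C$;
- a torsor $T$ under an abelian variety $A$ of dimension $g$ over $\mathbb K$;
- an embedding $\mathbb K(T)\subset\mathbb C(x)$ over $\mathbb K$, under which $X$ restricts to a translation-invariant field $\xi\in\operatorname{Lie}A$.

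Thus a general level set maps onto a complex torus on which the motion is linear. The linearization is *complete* if $k+g=n$, and *birational* if $\mathbb K(T)=\mathbb C(x)$. Algebraically completely integrable systems [9] have birational linearizations. Complete linearizations also allow finite covers of the tori.

*Example 1.* The systems

$$y''=6y^2,\qquad y''=2y^3,\qquad p'=q^2,\ q'=-p^2$$

have the integrals $y'^2-4y^3$, $y'^2-y^4$ and $p^3+q^3$, of weights 6, 4 and 3. Here $g=1$, and these are exactly the numbers $d$ with $\varphi(d)=2$.

*Example 2.* Let $y_1,y_2$ solve $y''=6y^2$, and put $h_j=y_j'^2-4y_j^3$. The symmetric functions

$$a=\frac{y_1+y_2}{2},\qquad b=\frac{(y_1-y_2)^2}{4},\qquad c=a',\qquad u=\frac{y_1'-y_2'}{y_1-y_2}$$

have weights $2,4,3,1$ and satisfy

$$a'=c,\qquad b'=2bu,\qquad c'=6(a^2+b),\qquad u'=12a-u^2.\tag{2.2}$$

Condition (S) holds. The first integrals

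$$\frac{h_1+h_2}{2}=c^2+bu^2-4a^3-12ab,\qquad \frac{(h_1-h_2)^2}{16}=b\,(cu-6a^2-2b)^2$$

have weights 6 and 12. They take every pair of values, and a general level set is birational to a product of two elliptic curves. So $g=2$, and $\varphi(12)=2\varphi(6)=2g$. The balance $(1,0,-2,4)$ has the Fuchs indices $-7,-1,6,12$.

Both examples are extreme cases of the following theorem.

**Theorem 2.1.** *Let the $w_i$ be integers, let (S) hold, and let (2.1) have a complete linearization of genus $g$. Suppose that*

$$\mathbb K=\mathbb C(H_1,\dots,H_k),\qquad \mathbb K\cap\mathbb C[x]=\mathbb C[H_1,\dots,H_k],\tag{2.3}$$

*where the polynomials $H_j$ have weights $d_j$ and algebraically independent leading parts $H_j^0$.*

*(i) For every nonempty $I\subset\{1,\dots,k\}$,*

$$|I|\cdot\varphi\big(\gcd\nolimits_{j\in I}d_j\big)\le 2g.\tag{2.4}$$

*(ii) If the linearization is birational and $\varphi(d_j)=2g$, then $d_j$ is a Fuchs index of a balance $c\ne0$ at which $\nabla H_j^0(c)\ne0$.*

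The second equality in (2.3) follows from the first whenever $H=(H_1,\dots,H_k)$ maps onto $\mathbb C^k$.

Inequality (2.4) gives $k\le2g$ and $\varphi(d_j)\le2g$. Counting the $d_j$ divisible by each prime power shows also that $d_1\cdots d_k$ divides

$$\prod_{p}p^{\sum_{a\ge0}\lfloor 2g/(p^a(p-1))\rfloor},$$

which is Minkowski's bound for the finite subgroups of $GL_{2g}(\mathbb Z)$. Equality in (2.4) occurs for every $g$: take $g$ independent copies of $y''=6y^2$.

The proof compares the size of $x$ with the speed of the motion on a degenerating torus. It uses three lemmas, in which the weights may be rational.

All valuations below are discrete, $\mathbb Q$-valued and trivial on $\mathbb C$. They are extended to larger fields without rescaling. Let $v$ be a valuation of a field containing $\mathbb K$. Over a finite extension, $A$ has a semi-abelian model $\mathcal G$, and this model is stable under further extension [17, §7.4]. Let $v(\xi)$ be the least valuation of the coordinates of $\xi$ in a basis of the lattice $\operatorname{Lie}\mathcal G$, and put

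$$\ell(v)=\max\{0,-v(\xi)\}.$$

This number depends only on $v|_{\mathbb K}$. For a valuation $\omega$ of $\mathbb C(x)$ put

$$\nu(\omega)=\max\{0,\,-\omega(x_1)/w_1,\dots,-\omega(x_n)/w_n\}.$$

Then $\omega(P)\ge-\nu(\omega)\deg P$ for every polynomial $P$.

**Lemma 2.2.** *(a) For any linearization, $\ell(\omega)\le\nu(\omega)$.*

*(b) If the linearization is complete and (S) holds, every valuation $v$ of $\mathbb K$ has an extension $\omega$ to $\mathbb C(x)$ with $\nu(\omega)\le\ell(v)$.*

*Proof.* (a) Take a finite extension $F$ of the completion of $\mathbb C(x)$ over which $\mathcal G$ exists and which contains an element $\lambda$ with $\omega(\lambda)=\nu(\omega)$. Let $\mathcal B\subset F[[t]]$ be the ring of series with bounded coefficients. Since $\deg X^mx_i\le w_i+m$, the Taylor homomorphism

$$\psi\mapsto\sum_m (\lambda t)^mX^m\psi/m!$$

sends each $x_i$ into $\mathcal B$. It therefore sends $\mathbb C(x)$ into $\operatorname{Frac}\mathcal B$.

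The inclusion $\mathbb K(T)\subset F$ is a point of $T(F)$, which we use to identify $T_F$ with $A_F$. The Taylor homomorphism then describes the formal curve $\exp(t\lambda\xi)$. Hence $\psi(\exp t\lambda\xi)\in\operatorname{Frac}\mathcal B$ for every function $\psi$ regular at the origin of $A_F$.

Suppose that $\ell(\omega)>\nu(\omega)$. Then $\lambda\xi=\xi_0/\varepsilon$, where $\omega(\varepsilon)>0$ and $\xi_0\in\operatorname{Lie}\mathcal G$ has a nonzero reduction $\bar\xi_0$. Let $\psi$ belong to the local ring of $\mathcal G$ at the origin of its special fibre $G$. The series $\psi(\exp\tau\xi_0)$ has integral coefficients, because the residue characteristic is zero. It also equals $a(\varepsilon\tau)/b(\varepsilon\tau)$ with $a,b\in\mathcal B$.

The coefficients of $a(\varepsilon\tau)$ and $b(\varepsilon\tau)$ tend to zero. Divide both series by a coefficient of $b(\varepsilon\tau)$ of least valuation. They then reduce to polynomials, the second one nonzero. So $\bar\psi(\exp\tau\bar\xi_0)$ is rational in $\tau$ for every $\psi$. The formal subgroup $\exp\tau\bar\xi_0$ is therefore a nonzero algebraic homomorphism $\mathbb G_a\to G$. A semi-abelian variety admits no such homomorphism.

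(b) Take a finite extension $F$ of the completion of $\mathbb K$ over which $\mathcal G$ exists and $T$ has a point. The special fibre of $\mathcal G$ defines a valuation $\omega$ of $F(T)$, with the same value group as $F$. The field $\xi$ is a multiple of a regular vector field on $\mathcal G$ by a scalar of valuation $v(\xi)$. Therefore

$$\omega(X\psi)\ge\omega(\psi)-\ell(v)\qquad\text{for all }\psi.\tag{2.5}$$

Extend $\omega$ to a compositum of $F(T)$ and $\mathbb C(x)$, which is finite over $F(T)$. After completion, such an extension is an unramified one followed by the adjunction of a root of a uniformizer. Both steps preserve (2.5).

Suppose that $\nu=\nu(\omega)>\ell(v)$. By (2.5), $\omega(f_i(x))>-\nu(w_i+1)$. The terms of $f_i$ of lower weight satisfy the same inequality, and hence so does $f_i^0(x)$. Choose $\lambda$ in an algebraic closure with $\omega(\lambda)=\nu$. The residues of $\lambda^{w_i}x_i$ then form a nonzero root of $f^0$ over an extension of $\mathbb C$. This contradicts (S). ∎

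**Lemma 2.3.** *There are a smooth projective variety $Y$ with function field $\mathbb K$ and an effective nef $\mathbb Q$-divisor $L$ on $Y$ such that $v(L)=\ell(v)$ for every valuation $v$ of $\mathbb K$.*

*Proof.* Let $\Gamma$ be the Galois group of $\mathbb K'=\mathbb K(A[3])$ over $\mathbb K$. Choose a smooth projective model $Y'$ of $\mathbb K'$ with an action of $\Gamma$, such that $A$ has good reduction outside an invariant simple normal crossing divisor $\Delta$.

The local monodromies are unipotent, and $A$ extends to a semi-abelian scheme over $Y'$. Its Lie algebra $\mathcal E$ is the Hodge quotient of Deligne's canonical extension $\mathcal H$ of $H_1(A)$ [18, Ch. V, VI]. The dual bundle $\mathcal E^\vee$ is nef [19, Cor. 1.2].

After equivariant blow-ups, the rational section $(1,\xi)$ of $\mathcal O\oplus\mathcal E$ spans a line subbundle. This subbundle is $\mathcal O(-L')$, where $L'$ is the pole divisor of the section. So $L'$ is nef, and $v(L')=\ell(v)$ for every valuation $v$ of $\mathbb K'$.

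The divisor $L'$ is $\Gamma$-invariant, so it is the pullback of a $\mathbb Q$-Cartier divisor on $Y'/\Gamma$. Let $Y$ be a resolution of $Y'/\Gamma$, and let $L$ be the pullback of this divisor to $Y$. ∎

**Lemma 2.4.** *Let $v$ be a divisorial valuation of $\mathbb K$ with value group $\mathbb Z$, and let $\ell(v)>0$ have denominator $r$. Blow up $Y'$ equivariantly so that a component $E$ of $\Delta$ lies over $v$. Then the local monodromy of $A$ at $v$ has a primitive $r$-th root of unity as an eigenvalue. In particular $\varphi(r)\le2g$. Moreover,*

$$c_1(L'|_E)^{\lfloor2g/\varphi(r)\rfloor}=0\quad\text{in }H^*(E,\mathbb Q).$$

*Proof.* Let $\gamma$ generate the inertia group of $E$, of order $N$, and let $s$ be a local equation of $E$. At a general point of $E$, the subbundle $\mathcal O(-L')$ is generated by $s^{N\ell(v)}(1,\xi)$. Since $\gamma$ fixes $\xi$, the line bundle $\mathcal O(-L')|_E$ lies in an eigenbundle $\mathcal E_\zeta\subset\mathcal E|_E$ of $\gamma$, where $\zeta$ has order $r$.

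The bundle $\mathcal E_\zeta$ is a quotient of the eigenbundle $\mathcal H_\zeta\subset\mathcal H|_E$. On the fibres of $\mathcal H|_E$, the element $\gamma$ acts as the semisimple part of a generator of the local monodromy at $v$. That generator is an integer matrix of size $2g$, so all primitive $r$-th roots of unity occur in it equally often. The rank $e$ of $\mathcal H_\zeta$ therefore satisfies $1\le e\le2g/\varphi(r)$.

The logarithmic connection on $\mathcal H$ has nilpotent residues and commutes with $\gamma$. Filter $\mathcal H_\zeta$ by the kernels of the powers of the residue along $E$. The graded pieces are bundles on $E$ carrying logarithmic connections with nilpotent residues. Such bundles have zero rational Chern classes [20, App. B]. Hence

$$c_e\big(\mathcal H_\zeta\otimes\mathcal O(L')\big)=c_1(L'|_E)^e.$$

The left side is a multiple of the top Chern class of the quotient $\mathcal E_\zeta\otimes\mathcal O(L')$. That class is zero, because this bundle has a nowhere vanishing section. ∎

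*Proof of Theorem 2.1.* (i) We first show that, whenever $eL$ is integral,

$$H^0(Y,eL)=\{P\in\mathbb K\cap\mathbb C[x]:\ \deg P\le e\}.\tag{2.6}$$

By Lemma 2.2(a), a section $P$ satisfies $\omega(P)\ge-e\,\nu(\omega)$. Taking for $\omega$ the prime divisors of $\mathbb C^n$ shows that $P$ is a polynomial. Taking $\omega=-\deg$ shows that $\deg P\le e$. Conversely, if $\deg P\le e$, Lemma 2.2(b) gives $v(P)\ge-e\,\ell(v)$ for all $v$.

The $H_j^0$ are independent, so no leading terms cancel in a polynomial in the $H_j$. By (2.3) and (2.6), the section ring of a multiple of $L$ is a Veronese subring of $\mathbb C[z,H_1,\dots,H_k]$, with $\deg z=1$. In particular $L$ is big.

A nef and big divisor with a finitely generated section ring is semiample [21, Thm 2.3.15]. Hence $L$ is the pullback of the divisor $z=0$ under a morphism $Y\to\mathbb P(1,d_1,\dots,d_k)$. Consequently

$$\ell(v)=\max\{0,\,-v(H_1)/d_1,\dots,-v(H_k)/d_k\}.$$

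Let $d=\gcd_{j\in I}d_j$. Take the monomial valuation with $v(H_j)=-d_j/d$ for $j\in I$ and $v(H_j)=0$ otherwise. It is divisorial, its value group is $\mathbb Z$, and $\ell(v)=1/d$.

Its centre is the stratum $\mathbb P(d_j:j\in I)$, of dimension $|I|-1$. The divisor $E$ of Lemma 2.4 maps onto this stratum, and $L'|_E$ is the pullback of an ample class. So $c_1(L'|_E)^{|I|-1}\ne0$. Lemma 2.4 now gives $|I|\le2g/\varphi(d)$.

(ii) Take $I=\{j\}$ and $d=d_j$, so that $v(\xi)=-1/d$. Embed $\mathbb K$ in $\kappa((1/H_j))$, where $\kappa$ is the algebraic closure of the residue field of $v$. The characteristic polynomial of the monodromy is the cyclotomic polynomial $\Phi_d$. Its roots are distinct, so the monodromy has finite order and $A$ has potentially good reduction.

Pass to a finite extension which contains $s=H_j^{-1/d}$ and over which $T$ is an abelian variety with good reduction. A generator $\gamma$ of the Galois group sends $s$ to $\zeta s$, with $\zeta$ of order $d$. It acts on the special fibre $\bar T$ of the Néron model. The field $sX$ reduces to an invariant field $\bar\xi\ne0$, and $\gamma\bar\xi\gamma^{-1}=\zeta\bar\xi$.

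It follows that $\gamma$ acts on $H_1(\bar T)$ with characteristic polynomial $\Phi_d$. Since 1 is not an eigenvalue, $\gamma$ has a fixed point $p\in\bar T$. Since $\Phi_d$ is irreducible, no proper abelian subvariety is tangent to $\bar\xi$. So the formal orbit of $\bar\xi$ through $p$ is Zariski dense.

By the proof of Lemma 2.2(b), the functions $s^{w_i}x_i$ reduce to rational functions on $\bar T$. Restrict them to the orbit through $p$. We obtain Laurent series $y_i(t)\in\kappa((t))$ with

$$y'=f^0(y),\qquad H_j^0(y)=1,\qquad y_i(\zeta^{-1}t)=\zeta^{w_i}y_i(t).$$

The $t$-adic valuation satisfies (2.5) with $\ell=1$. The last paragraph of the proof of Lemma 2.2 therefore shows that $y_i$ has a pole of order at most $w_i$. Together with the symmetry this gives

$$y_i=t^{-w_i}\big(c_i+b_it^d+O(t^{2d})\big).$$

Substitution in $y'=f^0(y)$ shows that $c$ is a balance and that $(Df^0(c)+\operatorname{diag}(w_i))\,b=d\,b$. Substitution in $H_j^0(y)=1$ gives $\nabla H_j^0(c)\cdot b=1$. By the Nullstellensatz, these equations for $c$ and $b$ also have a solution over $\mathbb C$.

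Finally, suppose that $c=0$. Then some $\partial H_j^0/\partial x_i$ is a nonzero constant. The identity $\sum_m f_m^0\,\partial H_j^0/\partial x_m=0$ puts $f_i^0$ in the ideal of the other $n-1$ components, which contradicts (S). ∎

## 3. A bound for the first integrals without free generation

Over a small open subset of $Y$, choose a continuous basis of the period lattice of $A$. The real coordinates of $\xi$ and $i\xi$ in this basis are the frequencies of the motion in real and imaginary time. We call the linearization *nondegenerate* if these $4g$ functions define an immersion at some point. This is the analogue of Kolmogorov's condition.

Put $m_g=\operatorname{lcm}\{r:\varphi(r)\le2g\}$, so that $m_1=12$ and $m_2=120$.

**Theorem 3.1.** *Suppose that (2.1) has a linearization of genus $g$ for which one of the following holds:*

*(a) it is nondegenerate;*

*(b) it is complete, (S) holds, and $\mathbb K$ contains $k$ algebraically independent polynomials.*

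*Put $e=(2k^2+1)m_g$. Then $\mathbb K$ is generated by quotients of polynomials of weight less than $e$. If the linearization is complete, these polynomials can be chosen to satisfy*

$$XJ+J\operatorname{div}f=0,\qquad \deg J\le e-\textstyle\sum w_i.\tag{3.1}$$

*In particular, they are first integrals when $\operatorname{div}f=0$.*

Case (a) assumes neither (S), nor completeness, nor the existence of polynomial integrals. For a system of ordinary degree $\delta\ge2$ one may take $w_i=1/(\delta-1)$. The generators then have ordinary degree less than $(\delta-1)(2k^2+1)m_g$, whatever the coefficients are.

*Proof. Step 1: $L$ is big.* In case (b) this follows from (2.6), whose proof did not use (2.3).

In case (a), write $\xi=a+\tau b$, where $\tau$ is the period matrix and $a,b$ are real vectors. The Hodge norm of $\xi$ is given by

$$N^2=q(\xi)+q(i\xi),\qquad q(z)=(\operatorname{Im}z)^T(\operatorname{Im}\tau)^{-1}\operatorname{Im}z.$$

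Direct differentiation shows that the Levi form of $q(\xi)$ is $\tfrac12\bar\theta^T(\operatorname{Im}\tau)^{-1}\theta$, where $\theta=d\xi-(d\tau)\,b=da+\tau\,db$. This is the Betti form of [22]. It vanishes on a tangent vector exactly when $da$ and $db$ do. The same applies to $i\xi$, so $dd^cN^2>0$ on a nonempty open set.

The Lie algebra bundle is seminegative, so $\log N$ is plurisubharmonic. Therefore

$$dd^c\log(1+N^2)\ge(1+N^2)^{-2}\,dd^cN^2.$$

Now $\mathcal O(L')$ is a quotient of the extended Hodge bundle of the product of $A$ with a constant elliptic curve. By [19, Thm 1.1], the Hodge metric induces on it a singular metric with semipositive curvature current. On a dense open set this curvature is a positive multiple of $dd^c\log(1+N^2)$. A line bundle is big if it has such a current which is smooth and strictly positive on some open set [23, Thm 1.2]. Hence $L'$ and $L$ are big.

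*Step 2: separation of points.* By Lemma 2.4, the divisor $M=m_gL$ is integral. Let $\pi:V\to Y$ be a smooth projective model of $\mathbb K(T)$, and put $\mathcal F=\pi_*\mathcal O(K_V)$. This sheaf has rank one.

Let $\beta:\tilde Y\to Y$ be the blow-up of two distinct very general points, with exceptional divisors $E_1,E_2$. A nef and big Cartier divisor on a $k$-fold has Seshadri constant at least $1/k$ at a very general point [24]. So each $k\beta^*M-E_i$ is nef, and

$$D=(2k^2+1)\beta^*M-k(E_1+E_2)$$

is nef and big.

Kollár's theorem [25, Thm 10.19] states that the direct image of the canonical sheaf of a smooth projective variety under a surjective morphism, twisted by a nef and big Cartier divisor, has no higher cohomology. For $V\times_Y\tilde Y\to\tilde Y$ the direct image is $\beta^*\mathcal F\otimes\mathcal O((k-1)(E_1+E_2))$. Twisting by $D$, we obtain

$$H^1\big(\tilde Y,\ \beta^*\mathcal F\otimes\mathcal O(e\beta^*L-E_1-E_2)\big)=0.$$

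The sections of $\mathcal F\otimes\mathcal O(eL)$ therefore separate the two points. Hence their quotients generate $\mathbb K$.

*Step 3: the sections are polynomial.* A section is a rational $(k+g)$-form $\eta$ on $V$ with poles bounded by $e\pi^*L$. It is the product of a form on $Y$ and an invariant form on $T$, so it is invariant under $X$. Write its pullback to $\mathbb C^n$ as $\sum_\alpha\eta_\alpha\,dx_\alpha$, summed over sets of indices $\alpha$.

For a prime divisor of $\mathbb C^n$, Lemma 2.2(a) gives $\ell=0$. So the $\eta_\alpha$ are polynomials.

For $\omega=-\deg$, Lemma 2.2(a) gives $\ell\le1$. The forms $dx_i/x_i$ are a basis of the logarithmic forms along the divisor of $\omega$, and regular forms are logarithmic. Hence $\deg\eta_\alpha+\sum_{i\in\alpha}w_i\le e$.

The quotient of two sections is the quotient of their corresponding nonzero coefficients, which proves the first claim. In the complete case $\eta=J\,dx_1\wedge\dots\wedge dx_n$, and the invariance of $\eta$ is equation (3.1). ∎

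## 4. Algorithm for the first integrals

The theorems supply a stopping rule for the method of undetermined coefficients in [1].

1. Choose the weights, form the reduced system and check (S).
2. For each genus $g$ with $n/3\le g<n$, list the collections of $k=n-g$ weights allowed by (2.4).
3. If a birational linearization is sought, discard the collections containing a weight $d$ with $\varphi(d)=2g$ that is not a Fuchs index.
4. Solve the linear equations $XH=0$ for all polynomials up to the greatest remaining weight. If the system satisfies the hypotheses of Theorem 2.1, the solutions include all the generators.
5. To cover generators with relations, or the nondegenerate case without (S), solve the linear equations (3.1). Quotients of solutions are first integrals.

If step 5 yields fewer than $n-g$ independent integrals, the system has no complete linearization of genus $g$ satisfying (a) or (b) of Theorem 3.1.

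## 5. The first integrals of fourth order equations

Let $n=4$, under the hypotheses of Theorem 2.1. The case $g=1$, $k=3$ is impossible, because $k\le2g$. If $g=3$, the single generator has weight at most 18. If $g=2$, then

$$d_1,d_2\in\{1,2,3,4,5,6,8,10,12\},\qquad \gcd(d_1,d_2)\in\{1,2,3,4,6\}.$$

For a birational linearization, each of the weights 5, 8, 10, 12 that occurs is a Fuchs index. System (2.2) shows that the bound 12 is attained.

Equations (1.1)–(1.3) satisfy (S). The data computed in [1] are as follows.

| Equation | Weight of $y$ | Weights of the integrals | Indices of one balance |
|---|---|---|---|
| (1.1) | 2 | 8, 10 | $-3,-1,8,10$ |
| (1.2) | 1 | 6, 8 | $-3,-1,6,8$ |
| (1.3) | 1 | 6, 12 | $-7,-1,6,12$ |

All three pairs obey the restriction. It is observed in [1] that equation (1.3) also has the Fuchs index 7, with no corresponding integral among those found. Since $\varphi(7)=6>4$, this index cannot be the weight of a free generator in genus two.

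## 6. Equations outside the scope of the theorems

*The Painlevé property is not sufficient.* Let $a,b$ be coprime positive integers, put $\lambda_1=a$ and $\lambda_2=-b$, and consider

$$p_j'=q_j^2+\lambda_jp_j,\qquad q_j'=-p_j^2+\lambda_jq_j,\qquad j=1,2.\tag{6.1}$$

Its solutions are $(p_j,q_j)=e^{\lambda_jt}\,u_j(e^{\lambda_jt}/\lambda_j)$, where $u_j$ is a solution of the third system of Example 1. They are all meromorphic. The reduced system satisfies (S) and does not depend on $a,b$, so the Fuchs indices do not either. With $C_j=p_j^3+q_j^3$, the polynomial $C_1^bC_2^a$ is a first integral of weight $3(a+b)$.

No nonconstant polynomial integral has smaller weight. Let $F_0+F_1+\cdots$ be one, with homogeneous parts of successively lower weights. A general orbit of the reduced system is Zariski dense in a product of two cubic curves, so $F_0=\Phi(C_1,C_2)$ for a polynomial $\Phi$.

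Along the reduced system, $F_1$ has the constant derivative $-3(aC_1\Phi_{C_1}-bC_2\Phi_{C_2})$. The reduced solutions are periodic when $C_1/C_2$ is the cube of a nonzero rational number, and this forces the derivative to vanish identically. Hence $\Phi$ is a polynomial in $C_1^bC_2^a$. So the Painlevé property and the Fuchs indices alone do not bound the weights.

*Condition (S), or nondegeneracy, is needed.* Consider the quadratic system

$$a_i'=a_i(a_{i+1}-a_{i-1})\quad(i\in\mathbb Z/3),\qquad z'=-Nz(a_2-a_3).$$

It has a birational linearization of genus one, with the integrals $a_1+a_2+a_3$, $a_1a_2a_3$ and $za_1^N$. They satisfy (2.3), and the last has weight $N+1$.

On a general level curve the function $z$ has degree $2N$. By Bézout's theorem, any generators of $\mathbb K$ include one of degree at least $(2N)^{1/3}$. Thus neither theorem extends to all systems with a birational linearization.

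## 7. Conclusion

For algebraically integrable equations with an isolated equilibrium of the reduced system, the weights of free generators of the first integrals obey the sharp inequality (2.4). For fourth order equations with two such integrals, the search ends at weight 12. Without free generation, the search still ends at an explicit weight depending only on the dimension.

The equality between a weight $d$ and a Fuchs index is proved here only for birational linearizations with $\varphi(d)=2g$. We do not settle it for the other weights, and we do not claim that the constant of Theorem 3.1 is optimal.
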